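\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{tikz}

\newcommand\ideal[1]{\left< #1 \right>}
\newcommand\set[1]{\{ #1 \}}
\newcommand\abs[1]{\left| #1 \right|}
\DeclareMathOperator{\link}{link}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\title[A short disproof of Stanley's conjecture]{A short disproof of Stanley's conjecture on $k$-fold acyclic complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stanley conjectured in 1993 that the faces of a $k$-fold acyclic simplicial complex can be partitioned into boolean intervals of rank $k$. Doolittle and Goeckner disproved this for every $k \ge 2$. We give a short proof of their theorem that can be checked by hand. Our complex contains a set of triangles, no two in a common facet, that outnumber their edges, and this alone rules out the partition. A slightly finer count gives a counterexample with $19$ vertices.
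\end{abstract}

\maketitle

\section{Introduction}

The homology of a simplicial complex constrains the ways in which its faces can be grouped into intervals. Stanley \cite[Theorem 1.2]{St93} proved that the faces of an acyclic complex can be matched in pairs, each pair being an interval of rank $1$, so that the smaller members of the pairs form a subcomplex. He proposed that larger intervals can be used when the links of small faces are acyclic as well.

\begin{definition}
Fix a field. A simplicial complex is \emph{$k$-fold acyclic} if every face with fewer than $k$ vertices, including the empty face, has an acyclic link.
\end{definition}

\begin{conjecture}[{\cite[Conjecture 2.4]{St93}}]\label{conj}
The face poset of a $k$-fold acyclic complex has a partition into rank $k$ boolean intervals whose bottom faces form a subcomplex.
\end{conjecture}

Doolittle and Goeckner \cite{DG21} showed that the conjecture fails, even without the condition on the bottom faces. We give a new proof of their result.

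\begin{theorem}[{\cite[Section 3]{DG21}}]\label{main}
For each $k \ge 2$ there is a pure simplicial complex of dimension $k+1$ that is $k$-fold acyclic over every field and has no partition into rank $k$ boolean intervals.
\end{theorem}

The essential case is $k=2$. The proof in \cite{DG21}, which is the only earlier one we know, adapts the method used by Duval, Goeckner, Klivans, and Martin \cite{DGKM16} to refute the Partitionability Conjecture. It starts from a relative complex that is seen by inspection to have no partition into rank $2$ intervals. Six copies are attached to an auxiliary ball, giving a complex with $39$ facets whose $2$-fold acyclicity is referred to a Sage computation. Many copies of that complex are then glued along the ball. Each of the two stages needs a pigeonhole argument, which uses the divisibility of $f$-polynomials of $2$-fold acyclic complexes by $(1+t)^2$.

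We instead write down one complex and make one count. Its acyclicity follows by reducing its links to cones, and the obstruction is that $270$ triangles cannot be assigned distinct edges from a set of $265$. No relative complexes, gluing theorem, $f$-polynomials, or computer calculations enter the argument. The example was found by studying the one in \cite{DG21}, and Remark~\ref{credit} records what it owes to that paper and to \cite{DGKM16}.

Section~\ref{prelim} fixes notation. Section~\ref{construction} contains the whole proof of Theorem~\ref{main}. In Section~\ref{small}, we sharpen the count to obtain a counterexample on $19$ vertices. Section~\ref{open} poses two questions.

\section{Preliminaries}\label{prelim}

Complexes are finite and contain the empty face. We write $abc$ for the face $\set{a,b,c}$ and $\ideal{F_1,\dots,F_m}$ for the complex of all subsets of the $F_i$. The \emph{link} of a face $\sigma$ of $\Delta$ is $\link_\Delta \sigma = \set{\tau \setminus \sigma : \sigma \subseteq \tau \in \Delta}$. The \emph{join} of complexes on disjoint vertex sets is $\Delta \star \Delta' = \set{\sigma \cup \sigma' : \sigma \in \Delta,\ \sigma' \in \Delta'}$, and $\ideal{v} \star \Delta$ is a \emph{cone} with \emph{apex} $v$. For faces $\sigma \subseteq \tau$, the \emph{boolean interval} $[\sigma,\tau] = \set{\rho : \sigma \subseteq \rho \subseteq \tau}$ has \emph{rank} $\abs{\tau}-\abs{\sigma}$.

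A complex is \emph{acyclic} if its reduced homology vanishes. We use the following standard facts, which hold over every field.
\begin{enumerate}
\item[(a)] Cones are acyclic. By the Mayer--Vietoris sequence, so is the union of two acyclic complexes with acyclic intersection.
\item[(b)] If an edge lies in exactly one triangle, then removing both (an \emph{elementary collapse}) preserves homology.
\item[(c)] A vertex $y$ is \emph{dominated} by a vertex $x \ne y$ if every facet containing $y$ contains $x$. Deleting a dominated vertex preserves homology, since sliding $y$ to $x$ is a deformation retraction (see \cite{BM12}). The domination persists when we delete, or take the link of, a vertex other than $x$ and $y$.
\end{enumerate}

\section{Construction}\label{construction}

We begin with the obstruction, and then build a $2$-fold acyclic complex to which it applies.

\begin{lemma}\label{count}
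Let $\Omega$ be a $3$-dimensional complex, let $S$ be a set of triangles of $\Omega$ with no two in a common facet, and let $E$ be the set of edges of these triangles. Every interval $I$ of rank at least $2$ satisfies $\abs{I \cap S} \le \abs{I \cap E}$. Hence if $\Omega$ has a partition into such intervals, then $\abs{S} \le \abs{E}$.
\end{lemma}

\begin{proof}
All faces of $I = [\sigma,\tau]$ lie in a common facet, so $I$ contains at most one triangle $T \in S$. Suppose it contains one. Since $\abs{\sigma} \le \abs{\tau}-2 \le 2$, some edge $e$ satisfies $\sigma \subseteq e \subset T$, and then $e \in I \cap E$.
\end{proof}

Fix $n \ge 3$, and let the indices $i$ and $j$ range over $\set{1,\dots,n}$. Take $3n+1$ vertices $p$, $x_i$, $y_i$, $z_i$, and set
\[
\Gamma = \ideal{p x_1 x_i x_j : 1<i<j}, \qquad
\Delta = \Gamma \cup \ideal{x_i x_j z_i z_j : i<j}.
\]
The complex $\Gamma$ is a cone with apex $p$, and it contains the triangle $p x_i x_j$ for all $i \ne j$. Therefore $\link_\Delta x_i$ contains the graph
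\[
L_i = \ideal{p x_j,\ x_j z_j,\ z_j z_i : j \ne i},
\]
which consists of $n-1$ paths from $p$ to $z_i$ (see Figure~\ref{fig:L}). We use the vertex $y_i$ to cone off this graph inside the link of $x_i$. That is, we define the pure $3$-dimensional complex
\[
\Omega = \Omega_n = \Delta \cup \bigcup_{i=1}^n \bigl( \ideal{x_i y_i} \star L_i \bigr).
\]

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[dot/.style={circle,fill=black,inner sep=0pt,minimum size=4pt}]
\node[dot,label=left:$p$] (p) at (0,0) {};
\node[dot,label=right:$z_1$] (z) at (6,0) {};
\foreach \j/\h in {2/1,3/0,4/-1} {
  \node[dot,label=above:$x_{\j}$] (x\j) at (2,\h) {};
  \node[dot,label=above:$z_{\j}$] (z\j) at (4,\h) {};
  \draw (p) -- (x\j) -- (z\j) -- (z);
}
\end{tikzpicture}
\end{center}
\caption{The graph $L_1$ when $n=4$.}\label{fig:L}
\end{figure}

\begin{proposition}\label{acyclic}
The complex $\Omega_n$ is $2$-fold acyclic over every field.
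\end{proposition}

\begin{proof}
Each $y_j$ is dominated by $x_j$, and deleting all the $y_j$ from $\Omega$ leaves $\Delta$. In $\Delta$, each $z_j$ is dominated by $x_j$, and deleting all the $z_j$ leaves the cone $\Gamma$. So $\Omega$ is acyclic.

The link of $y_i$ is the cone $\ideal{x_i} \star L_i$. In the links of $p$ and $z_i$, we may again delete all the $y_j$. This leaves $\link_\Delta p$ and $\link_\Delta z_i$, which are cones with apexes $x_1$ and $x_i$, respectively.

In the link of $x_i$, we may delete the $y_j$ with $j \ne i$. This leaves
\[
\link_\Gamma x_i \ \cup\ \ideal{x_j z_j z_i : j \ne i} \ \cup\ \bigl(\ideal{y_i} \star L_i\bigr).
\]
Here the edge $x_j z_i$ lies only in the triangle $x_j z_j z_i$, whose other two edges belong to $L_i$. Collapsing these triangles leaves $\link_\Gamma x_i \cup (\ideal{y_i} \star L_i)$. This is a union of two cones, with apexes $p$ and $y_i$, that meet in the cone $\ideal{p x_j : j \ne i}$. It is therefore acyclic.
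\end{proof}

\begin{proposition}\label{nopartition}
For $n \ge 10$, the complex $\Omega_n$ has no partition into intervals of rank at least $2$.
\end{proposition}

\begin{proof}
Let $S$ consist of the triangles $\set{y_i} \cup e$, where $e$ is an edge of $L_i$:
\[
S = \set{y_i p x_j,\ \ y_i x_j z_j,\ \ y_i z_j z_i \ :\ i \ne j}.
\]
A facet of $\Delta$ contains no member of $S$, and the facet $\set{x_i,y_i} \cup e$ contains only $\set{y_i} \cup e$. The set $E$ of edges of these triangles consists of
\[
y_i x_j,\ \ y_i z_j,\ \ z_i z_j \quad (i \ne j)
\qquad \text{and} \qquad
p x_i,\ \ p y_i,\ \ x_i z_i,\ \ y_i z_i \quad (1 \le i \le n).
\]
Thus
\begin{equation}\label{sizes}
\abs{S} = 6\binom{n}{2} \qquad \text{and} \qquad \abs{E} = 5\binom{n}{2} + 4n.
\end{equation}
For $n \ge 10$ we have $\abs{S} > \abs{E}$, and Lemma~\ref{count} applies.
\end{proof}

This settles the case $k=2$. As in \cite{DG21}, the other cases follow by coning.

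\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Omega = \Omega_{10}$, let $W$ be a set of $k-2$ new vertices, and consider $\ideal{W} \star \Omega$, which is pure of dimension $k+1$. Let $\sigma$ be a face with $\abs{\sigma}<k$. If $W \not\subseteq \sigma$, then the link of $\sigma$ is a cone. Otherwise it is $\link_\Omega(\sigma \setminus W)$, which is acyclic by Proposition~\ref{acyclic} because $\abs{\sigma \setminus W}<2$. So $\ideal{W} \star \Omega$ is $k$-fold acyclic.

A rank $k$ interval $[\sigma,\tau]$ either misses $\Omega$ or meets it in the interval $[\sigma,\tau \setminus W]$, which has rank at least $2$. A partition of $\ideal{W} \star \Omega$ into rank $k$ intervals would therefore contradict Proposition~\ref{nopartition}.
\end{proof}

\begin{remark}\label{credit}
\normalfont
For each pair $i<j$, the five facets of $\Omega_n$ on the vertices $x_i,y_i,z_i,x_j,y_j,z_j$ form a copy of the ball in \cite[Remark 3.6]{DGKM16}, which is also the building block in \cite[Example 3.3]{DG21}. The idea of using one copy for each pair of objects, so that the copies outnumber the faces they share, is due to Doolittle and Goeckner. Triangles lying in a single facet were used to constrain a partition in \cite[Theorem 3.3]{DGKM16}. What we add is the description of a counterexample by coning off vertex links, and the reduction of the entire obstruction to Lemma~\ref{count}, an instance of the easy direction of Hall's marriage theorem.
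\end{remark}

\section{A Smaller Counterexample}\label{small}

The smallest counterexample in \cite[Remark 3.5]{DG21} has $20$ vertices and $99$ facets, and it is certified by a linear program. Taking vertices into account in our count gives a proof by hand for $\Omega_6$, which has $19$ vertices, though it has $115$ facets.

\begin{proposition}\label{six}
For $n \ge 6$, the complex $\Omega_n$ has no partition into rank $2$ intervals.
\end{proposition}

\begin{proof}
Keep $S$ and $E$ as above, and let $u$ be one of the $2n$ vertices $y_i$, $z_i$. The only edge at $y_i$ outside $E$ is $x_i y_i$. The edges at $z_i$ outside $E$ are the $x_j z_i$ with $j \ne i$, and no facet contains two of them. So if $T$ is a triangle containing $u$, then at least one of its two edges at $u$ lies in $E$. If $T \in S$, then both do. In either case the interval $I = [\set{u},T]$ satisfies $\abs{I \cap E} \ge \abs{I \cap S} + 1$.

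Suppose that $\Omega_n$ has a partition into rank $2$ intervals. The interval containing the empty face contains two vertices, and every other vertex is the bottom of its interval. Hence at least $2n-2$ intervals have the form just considered. Applying Lemma~\ref{count} to the others and using \eqref{sizes}, we get
\[
2n-2 \le \abs{E}-\abs{S} = 4n - \binom{n}{2}.
\]
This says that $n^2-5n-4 \le 0$, which is false for $n \ge 6$.
\end{proof}

\section{Open Questions}\label{open}

Doolittle and Goeckner ask for the minimum size of a counterexample \cite[Question 1]{DG21}. The count in Proposition~\ref{six} does not decide the next case in our family, which has $16$ vertices and $76$ facets.

\begin{question}
Does $\Omega_5$ have a partition into rank $2$ intervals?
\end{question}

They also ask whether a simplicial ball can be a counterexample \cite[Question 3]{DG21}. For $n \ge 4$ the complex $\Omega_n$ is not a ball, since the triangle $p x_i y_i$ lies in $n-1$ facets. A $3$-ball with no interior vertices is $2$-fold acyclic, so by Lemma~\ref{count} a positive answer to the following would give such a counterexample.

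\begin{question}
Is there a simplicial $3$-ball with no interior vertices that contains a set of triangles, no two in a common facet, that outnumber their edges?
\end{question}

\end{document}
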